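\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{booktabs}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of the Characterization of $f$-Divergences\\ with PSD Mutual-Information Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Which $f$-divergences make every matrix of pairwise $f$-mutual informations positive semidefinite (PSD)? Robertson proved that a convex generator with $f(1)=0$ and finite $f(0)$ has this property exactly when, up to a multiple of $t-1$, it equals $\sum_{m\ge2}a_m(t-1)^m$ on $(0,\infty)$ with all $a_m\ge0$. We give a short, self-contained proof of the full theorem. Sufficiency comes from the Schur product theorem. For necessity we test a single family of binary variables, indexed by the words over a $q$-letter alphabet. Its mutual-information matrix is diagonalized by the discrete Fourier transform, and the eigenvalues give the coefficients, in powers of $t-1$, of a Bernstein polynomial. As the word length and $q$ grow, these polynomials converge to the normalized generator on the whole half-line. Analyticity, the signs of the coefficients and global convergence all follow from this one limit. The argument needs no classification of positivity preservers and no complex analysis.
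\end{abstract}

\section{Introduction}

Which measures of dependence can serve as a kernel on a set of random variables? Shannon information cannot: Jakobsen \cite{jakobsen} showed that the matrix $[I(X_i;X_j)]$ is positive semidefinite (PSD) for three variables but can have a negative eigenvalue for four. Robertson \cite{robertson} settled the question for the dependence measures built from $f$-divergences \cite{csiszar}. For finite-alphabet variables these are
\[
I_f(X;Y)=\sum_{x,y}p_X(x)\,p_Y(y)\,
f\!\left(\frac{p_{XY}(x,y)}{p_X(x)\,p_Y(y)}\right),
\]
where $x$ and $y$ run over the values of positive probability. Adding a multiple of $t-1$ to $f$ has no effect on $I_f$. Robertson's theorem states that, apart from this freedom, the matrices $M^{(f)}_{ij}:=I_f(X_i;X_j)$ are all PSD exactly when $f$ is an everywhere convergent nonnegative combination of $(t-1)^2,(t-1)^3,\dots$.

The hard direction is necessity, and the only proof we know of is the one in \cite{robertson}. It first removes the diagonal of the matrix by replicating variables. It then applies a theorem of Belton, Guillot, Khare and Putinar \cite{bgkp}, which strengthens those of Schoenberg \cite{schoenberg} and Rudin \cite{rudin}, to show that certain three-term combinations of $f$ are analytic. A functional equation with two multiplicatively independent dilations makes $f$ itself analytic at $1$, and a coefficient computation gives the signs. A second latent model extends analyticity to $(0,\infty)$, and the Vivanti--Pringsheim theorem makes the series global.

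This paper replaces that chain by a direct construction. We write down polynomials in $t-1$ whose coefficients are nonnegative combinations of the eigenvalues of an $f$-mutual-information matrix, and we show that they converge to the normalized generator. No regularity has to be established beforehand, and the diagonal needs no separate treatment.

Several ingredients have earlier sources. From \cite{robertson} we keep the three-term formula for a pair of Bernoulli variables, the use of a random latent coordinate, and the idea that a small Bernoulli parameter isolates one of the three terms. Our sufficiency argument is the replica embedding of that paper, rewritten as a Schur product. Fourier positivity on Hamming space is the basis of Delsarte's method \cite{delsarte}, and the character average we compute is the familiar eigenvalue formula for the noise operator \cite{odonnell}. The closest relative of our second step is the work of Damase and Pascoe \cite[Section~4]{damase}, who derive Schoenberg's power-series theorem from the binary Hamming cube by estimating Krawtchouk polynomials. We use the law of large numbers, in the form of Bernstein polynomials, in place of such estimates; it plays a similar role in proofs of Schoenberg's theorem on radial functions \cite{ressel,khoshnevisan}. What we add is a family of variables whose whole mutual-information matrix is a kernel on $q$-ary Hamming space, and the observation that letting $q\to\infty$ recovers $f$ on all of $[0,\infty)$ at once.

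\section{Main Results}

\begin{theorem}[Robertson \cite{robertson}]\label{thm:main}
Suppose that $f:(0,\infty)\to\mathbb R$ is convex, that $f(1)=0$, and that $f(0):=\lim_{t\downarrow0}f(t)$ is finite. Then the two conditions below are equivalent.
\begin{enumerate}
\item The matrix $M^{(f)}=[I_f(X_i;X_j)]_{i,j=1}^n$ is PSD for all $n$ and all finite-alphabet random variables $X_1,\dots,X_n$.
\item For some $c\in\mathbb R$ and some $a_2,a_3,\ldots\ge0$,
\[
f(t)+c(t-1)=\sum_{m\ge2}a_m(t-1)^m\qquad\text{for all }t\in(0,\infty).
\]
\end{enumerate}
\end{theorem}

Since $f(0)$ is finite, so is every entry of $M^{(f)}$. The finiteness proviso in the statement of \cite{robertson} therefore holds automatically.

\subsection{Proof overview}

For sufficiency, the joint-to-product ratios minus one form a covariance matrix, and a nonnegative power series applied entrywise keeps it PSD.

Necessity takes three steps. Step~1 builds Bernoulli variables of mean $1/q$, one for each word in $\mathbb Z_q^N$. The information between two of them is given by an explicit function $H_q$ of the fraction of positions where their words agree. Step~2 shows that the $N$th Bernstein polynomial of $H_q$ has nonnegative coefficients in powers of $t-1$. Step~3 lets $N$ and $q$ grow. The limit is the normalized generator plus a multiple of $|t-1|$, and that multiple must vanish because the limit is a power series.

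\section{Preliminaries}

Convexity and the definition of $f(0)$ make $f$ continuous on $[0,\infty)$, with finite one-sided derivatives $f'_-(1)$ and $f'_+(1)$.

\begin{definition}[Joint-to-product ratios]
For variables $X_1,\dots,X_n$ with marginals $p_i$, and for $p_i(x)p_j(y)>0$, put
\[
r_{ij}(x,y):=\frac{\Pr(X_i=x,\,X_j=y)}{p_i(x)\,p_j(y)}.
\]
The case $i=j$ is included.
\end{definition}

We have $\sum_{x,y}p_i(x)p_j(y)\bigl(r_{ij}(x,y)-1\bigr)=0$, so $f$ and $f+c(t-1)$ give the same matrix for every $c$.

\begin{definition}[Nonnegative polynomials in $t-1$]
Let $\mathcal P$ be the set of polynomials $\sum_{m\ge0}b_m(t-1)^m$ in which every $b_m\ge0$.
\end{definition}

Besides Fourier inversion on a finite abelian group, we quote two textbook facts. The \emph{Schur product theorem} \cite[Section~7.5]{hornjohnson} says that the entrywise product of two PSD matrices is PSD. \emph{Bernstein's approximation theorem} \cite[Chapter~1]{lorentz} says that if $H$ is continuous on $[0,q]$, then the polynomials
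\begin{equation}\label{eq:bernstein}
(B_NH)(t):=\sum_{k=0}^N\binom Nk\Bigl(\frac tq\Bigr)^k\Bigl(1-\frac tq\Bigr)^{N-k}H\Bigl(\frac{qk}{N}\Bigr)
\end{equation}
converge to $H$ uniformly on $[0,q]$ as $N\to\infty$.

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Sufficiency}

Assume condition 2) and write $\bar f(t)=f(t)+c(t-1)$. The series converges for arbitrarily large $t$, so its radius of convergence is infinite. By continuity it equals $\bar f$ at $t=0$ as well.

Given $X_1,\dots,X_n$, let $Z_{i,x}:=\mathbf 1\{X_i=x\}/p_i(x)-1$ for each pair $(i,x)$ with $p_i(x)>0$. Then
\[
\mathbb E[Z_{i,x}Z_{j,y}]=r_{ij}(x,y)-1,
\]
so the matrix $[r_{ij}(x,y)-1]$, with rows $(i,x)$ and columns $(j,y)$, is PSD. Its entrywise powers are PSD by the Schur product theorem. Hence so is $[\bar f(r_{ij}(x,y))]$, which is a convergent nonnegative combination of them. For every $v\in\mathbb R^n$ it follows that
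\[
v^\top M^{(f)}v=\sum_{(i,x),\,(j,y)}\bigl(v_ip_i(x)\bigr)\bigl(v_jp_j(y)\bigr)\,\bar f\bigl(r_{ij}(x,y)\bigr)\ge0.
\]

\subsection{Necessity}

Assume condition 1). Put $\bar f(t):=f(t)+c(t-1)$ with $c:=-\tfrac12\bigl(f'_+(1)+f'_-(1)\bigr)$. Then $I_{\bar f}=I_f$, and for some $\kappa\in\mathbb R$,
\begin{equation}\label{eq:kappa}
\bar f(1)=0,\qquad \bar f'_+(1)=\kappa,\qquad \bar f'_-(1)=-\kappa.
\end{equation}

\textbf{Step 1: one binary variable for each word.}
Fix integers $q\ge2$ and $N\ge1$. Draw a position $J\in\{1,\dots,N\}$ and a letter $V\in\mathbb Z_q$, uniformly and independently. For each word $s\in\mathbb Z_q^N$, set
\[
X_s:=\mathbf 1\{s_J=V\}.
\]
Let $z(s)$ be the number of zero coordinates of $s$, so that two words $s,s'$ agree in $z(s-s')$ positions. Then
\[
\Pr(X_s=1)=\frac1q,\qquad
\Pr(X_s=X_{s'}=1)=\frac{t}{q^2},\qquad\text{where } t:=\frac{q\,z(s-s')}{N}\in[0,q].
\]
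These probabilities determine the joint law of $(X_s,X_{s'})$:
\begin{center}
\begin{tabular}{ccc}
\toprule
value & $q^2\times{}$joint probability & $q^2\times{}$product of marginals\\
\midrule
$(1,1)$ & $t$ & $1$\\
$(1,0)$ and $(0,1)$, each & $(q-1)-(t-1)$ & $q-1$\\
$(0,0)$ & $(q-1)^2+(t-1)$ & $(q-1)^2$\\
\bottomrule
\end{tabular}
\end{center}
Thus $q^2I_f(X_s;X_{s'})=H_q(t)$, where
\begin{equation}\label{eq:H}
H_q(t):=\bar f(t)+2(q-1)\,\bar f\Bigl(1-\frac{t-1}{q-1}\Bigr)+(q-1)^2\,\bar f\Bigl(1+\frac{t-1}{(q-1)^2}\Bigr)
\end{equation}
is continuous on $[0,q]$. The computation also covers $s=s'$, where $t=q$. Writing $\phi(s):=H_q\bigl(q\,z(s)/N\bigr)$, condition 1) gives
\begin{equation}\label{eq:psd}
\bigl[\phi(s-s')\bigr]_{s,s'\in\mathbb Z_q^N}\succeq0.
\end{equation}

\textbf{Step 2: the Bernstein polynomials of $H_q$ lie in $\mathcal P$.}
Let $\omega=e^{2\pi\mathrm i/q}$. By Fourier inversion, $\phi(s)=\sum_{\xi\in\mathbb Z_q^N}\hat\phi(\xi)\,\omega^{\xi\cdot s}$, where
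\[
\hat\phi(\xi)=q^{-N}\sum_s\phi(s)\,\omega^{-\xi\cdot s}
=q^{-2N}\sum_{s,s'}\overline{\omega^{\xi\cdot s}}\;\phi(s-s')\;\omega^{\xi\cdot s'}\ge0
\]
by \eqref{eq:psd}.

Now fix any $t\in[0,q]$. Let $S$ be a random word with independent letters, each equal to $0$ with probability $t/q$ and otherwise uniform over the $q-1$ nonzero letters. We compute $\mathbb E\,\phi(S)$ in two ways. First, $z(S)$ is binomial with parameters $N$ and $t/q$, so $\mathbb E\,\phi(S)=(B_NH_q)(t)$ by \eqref{eq:bernstein}. Second, for nonzero $b\in\mathbb Z_q$ we have $\sum_{a\ne0}\omega^{ba}=-1$, so each letter $S_\ell$ satisfies
\[
\mathbb E\,\omega^{bS_\ell}=\frac tq-\frac{1-t/q}{q-1}=\frac{t-1}{q-1}.
\]
Averaging the Fourier expansion of $\phi$ and using independence, we obtain
\begin{equation}\label{eq:key}
(B_NH_q)(t)=\sum_{\xi\in\mathbb Z_q^N}\hat\phi(\xi)\left(\frac{t-1}{q-1}\right)^{N-z(\xi)}.
\end{equation}
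Hence $B_NH_q\in\mathcal P$.

\textbf{Step 3: passing to the limit.}
By Bernstein's theorem, for each $q$ we can choose $N$ so that $P_q:=B_NH_q\in\mathcal P$ satisfies $|P_q-H_q|\le1/q$ on $[0,q]$. By \eqref{eq:kappa}, $\lambda\,\bar f(1+u/\lambda)\to\kappa|u|$ as $\lambda\to\infty$, for each real $u$. Apply this to the last two terms of \eqref{eq:H}, with $\lambda=q-1$ and $\lambda=(q-1)^2$. We get
\begin{equation}\label{eq:limit}
\lim_{q\to\infty}P_q(t)=\lim_{q\to\infty}H_q(t)=\bar f(t)+3\kappa|t-1|\qquad\text{for every }t\ge0.
\end{equation}
It remains to identify the pointwise limits of $\mathcal P$. This is the standard compactness argument for generating functions (compare \cite[Section~XI.6]{feller}).

\begin{lemma}[Limits of $\mathcal P$]\label{lem:closure}
If $P_q\in\mathcal P$ and $P_q(t)\to g(t)\in\mathbb R$ for every $t\ge0$, then there are $a_m\ge0$ such that $g(t)=\sum_{m\ge0}a_m(t-1)^m$ for every $t\ge0$.
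\end{lemma}

\begin{proof}
Write $P_q(t)=\sum_mb_{q,m}(t-1)^m$. For every $R>0$ the number $C_R:=\sup_qP_q(1+R)$ is finite, and
\[
0\le b_{q,m}\le C_RR^{-m}\qquad\text{for all }q,m.
\]
A diagonal argument gives a subsequence along which $b_{q,m}\to a_m\ge0$ for every $m$. Given $t\ge0$, take $R>|t-1|$. The $m$th term of $P_q(t)$ is at most $C_R(|t-1|/R)^m$ in absolute value, so dominated convergence along the subsequence yields $g(t)=\sum_ma_m(t-1)^m$.
\end{proof}

By \eqref{eq:limit} and Lemma~\ref{lem:closure},
\[
\bar f(t)+3\kappa|t-1|=\sum_{m\ge0}a_m(t-1)^m\qquad(t\ge0),
\]
with all $a_m\ge0$. Setting $t=1$ gives $a_0=0$. The one-sided derivatives at $t=1$ give $4\kappa=a_1=-4\kappa$, so $\kappa=a_1=0$. This is condition 2), and Theorem~\ref{thm:main} is proved. \hfill$\square$

\section{Practical Implications}

\subsection{Examples for Common $f$-divergences}

When $f$ fails condition 2), the proof says where to find a counterexample: the family of Step~1 has an indefinite matrix for some $q$ and $N$. Its eigenvalues are the explicit numbers $q^{N-2}\hat\phi(\xi)$.

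\textbf{Total variation and ReLU.}
The generators $\tfrac12|t-1|$ and $(t-1)_+$ have the same normalization $\bar f(t)=\tfrac12|t-1|$. Take $q=2$ and $N=4$. Then $H_2(t)=2|t-1|$, so two words at Hamming distance $d$ have $I_f(X_s;X_{s'})=|d-2|/4$. The parity vector $(-1)^{s_1+s_2+s_3+s_4}$ is an eigenvector of this $16\times16$ matrix, with eigenvalue
\[
\frac14\sum_{d=0}^4(-1)^d\binom4d|d-2|=\frac{2-4+0-4+2}{4}=-1.
\]

\textbf{Smooth generators.}
As noted in \cite{robertson}, $(t-1)^2$ and $\cosh(t-1)-1$ satisfy condition 2), while the Kullback--Leibler and Jensen--Shannon generators have negative cubic coefficients at $1$. For those two, the family of Step~1 is therefore indefinite for suitable $q$ and $N$.

\textbf{Outlook and scope.}
Convexity entered only through the continuity of $f$ on $[0,\infty)$ and the existence of finite one-sided derivatives at $1$. Theorem~\ref{thm:main} thus holds for every $f$ with these two properties and $f(1)=0$. Like the proof in \cite{robertson}, ours needs condition 1) only for binary variables with a common marginal. It uses arbitrarily many of them, so it does not address PSD for a fixed number of variables.

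\section{Conclusion}

The necessity half of Robertson's characterization reduces to identity \eqref{eq:key}, which expresses a Bernstein polynomial through the eigenvalues of one mutual-information matrix. Long words make this polynomial approximate $H_q$, and large alphabets make $H_q$ approximate the normalized generator. Nonnegative coefficients survive the limit, and this gives the global expansion.

\begin{thebibliography}{99}

\bibitem{jakobsen}
S.~K. Jakobsen, ``Mutual information matrices are not always positive semidefinite,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, pp.~2694--2696, 2014.

\bibitem{robertson}
Z.~Robertson, ``A global characterization of $f$-divergences yielding PSD mutual-information matrices,'' arXiv:2601.08929, 2026.

\bibitem{csiszar}
I.~Csisz\'ar, ``Information-type measures of difference of probability distributions and indirect observations,'' \emph{Studia Sci. Math. Hungar.}, vol.~2, pp.~299--318, 1967.

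\bibitem{bgkp}
A.~Belton, D.~Guillot, A.~Khare, and M.~Putinar, ``Moment-sequence transforms,'' \emph{J. Eur. Math. Soc.}, vol.~24, no.~9, pp.~3109--3160, 2022.

\bibitem{schoenberg}
I.~J. Schoenberg, ``Positive definite functions on spheres,'' \emph{Duke Math. J.}, vol.~9, pp.~96--108, 1942.

\bibitem{rudin}
W.~Rudin, ``Positive definite sequences and absolutely monotonic functions,'' \emph{Duke Math. J.}, vol.~26, pp.~617--622, 1959.

\bibitem{delsarte}
P.~Delsarte, ``An algebraic approach to the association schemes of coding theory,'' \emph{Philips Res. Rep. Suppl.}, no.~10, 1973.

\bibitem{odonnell}
R.~O'Donnell, \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem{damase}
S.~S. Damase and J.~E. Pascoe, ``Complete discrete Schoenberg--Delsarte theory for homogeneous spaces,'' arXiv:2602.09010, 2026.

\bibitem{ressel}
P.~Ressel, ``A short proof of Schoenberg's theorem,'' \emph{Proc. Amer. Math. Soc.}, vol.~57, pp.~66--68, 1976.

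\bibitem{khoshnevisan}
D.~Khoshnevisan, ``Schoenberg's theorem via the law of large numbers,'' arXiv:math/0504603, 2005.

\bibitem{hornjohnson}
R.~A. Horn and C.~R. Johnson, \emph{Matrix Analysis}, 2nd~ed. Cambridge University Press, 2013.

\bibitem{lorentz}
G.~G. Lorentz, \emph{Bernstein Polynomials}, 2nd~ed. Chelsea, 1986.

\bibitem{feller}
W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, vol.~I, 3rd~ed. Wiley, 1968.

\end{thebibliography}

\end{document}
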